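\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B(\infty)}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\MPK}{\mathcal{MP}_{\mathrm K}}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\eps}{\varepsilon}

\title[Kleshchev multipartitions and affine MV polytopes]{Kleshchev multipartitions and affine Mirkovi\'c--Vilonen polytopes in type $A^{(1)}_{e-1}$ for every $e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

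\begin{abstract}
For every $e\ge2$ we give explicit isomorphisms, in both directions, between three models of the crystal $\B$ of type $A^{(1)}_{e-1}$: Kleshchev multipartitions, aperiodic multisegments and affine Mirkovi\'c--Vilonen polytopes. They apply to every multicharge and every convex order, and they include the partitions that decorate the polytopes. We also characterize Kleshchev multipartitions of any level by explicit inequalities. The case $e=2$ is due to Allen, Isaac, Moscariello, Muth, Uwase and Walton.
\end{abstract}

\maketitle

\section{Introduction}

Fix $e\ge2$. The crystal $\B$ of type $A^{(1)}_{e-1}$ indexes the simple modules of the corresponding KLR algebras. Two constructions of these modules lead to two models of the crystal:
\begin{itemize}
\item \emph{Kleshchev multipartitions} \cite{MM,AM} label the heads of Specht modules. They depend on a multicharge.
\item \emph{Affine Mirkovi\'c--Vilonen (MV) polytopes} \cite{BKT,TW} record the cuspidal decompositions. For each convex order, a polytope gives a \emph{root partition}: a multiplicity for each real root, together with $e-1$ partitions.
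\end{itemize}
Allen, Isaac, Moscariello, Muth, Uwase and Walton \cite{A+} made the isomorphism between these models explicit for $e=2$. They proposed the case $e>2$, where there are infinitely many convex orders, as a further problem.

Our main result (Theorems \ref{B}, \ref{C}, \ref{D} and Corollary \ref{E}) solves this problem for all $e$, all multicharges and all convex orders. None of our maps uses a crystal operator. The intermediate model is the set of aperiodic multisegments, which for $e=2$ are the upper ledge diagrams of \cite{A+} read column by column. We prove the following.
\begin{itemize}
\item Multisegments are converted to Kleshchev multipartitions, and back, by a Schensted insertion that winds around a cylinder (Theorem \ref{B}).
\item Every entry of every root partition of a multisegment, real or imaginary, is a second difference of one function, which is a minimum over triangular patterns (Theorem \ref{C}).
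\item The multisegment is recovered from any one root partition by a minimum cost formula on a wiring diagram (Theorem \ref{D}).
\item Kleshchev multipartitions admit a non-iterative characterization for every $e$, level and multicharge (Theorem \ref{A}).
\end{itemize}

Several ingredients come from earlier work. The crystal of aperiodic multisegments is due to Leclerc--Thibon--Vasserot \cite{LTV}. Its isomorphism with Kleshchev multipartitions was computed by Vazirani \cite{Va} for $e=\infty$, and for finite $e$ by Ariki--Jacon--Lecouvey \cite{AJL}, who pass through FLOTW multipartitions using the isomorphisms of \cite{JL}. Gerber \cite{Ge} applied Schensted insertion to Fock spaces. Thus Theorem \ref{B} is a direct algorithm for a bijection that was already computable.

The formulas in Theorems \ref{C} and \ref{D} come, in finite type, from Berenstein--Fomin--Zelevinsky \cite{BFZ}. Naito--Sagaki--Saito \cite{NSS} applied the pattern formula to periodic arrays and obtained a model of $\B$ for $e\ge3$; see also \cite{Mu}. What we add is the identification with the decorated polytopes, above all the extraction of their partitions, together with the inverse formula and effective bounds. The induction in \S\ref{proofC} follows the uniqueness argument of Muthiah--Tingley \cite{MT}.

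Non-iterative tests for Kleshchev multipartitions were known in level two \cite{AKT} and for $e=2$ \cite[Theorem C]{A+}, where an independent discovery by Fayers is also reported. Jacon \cite{Ja} gave a recursive test in general. The chains in Theorem \ref{A} are modelled on the defining chains of standard monomial theory \cite{Li}.

\subsection{Future directions}
The intervals used in Theorems \ref{C} and \ref{D} are certainly longer than necessary, and the inequalities in Theorem \ref{A} are very redundant. For $e=2$ the answers in \cite{A+} are more economical, and it would be good to match them in general. We do not address the conjectures of \cite{A+}.

\subsection{On the structure of the paper}
Sections \ref{multi}--\ref{isos} introduce the models and state the lettered theorems. Section \ref{pluck} contains the technical work, and \S\ref{proofs} the proofs of those theorems. Section \ref{klr} gives the application to KLR algebras.

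\section{Roots and multisegments}\label{multi}

All intervals are intervals of integers, and congruences are modulo $e$. Write $\alpha_p$ for the simple root indexed by $p\bmod e$, and $\delta=\alpha_0+\dots+\alpha_{e-1}$. A \emph{segment} is a pair $(a,b)$ of integers with $a<b$. It has length $b-a$ and root $\alpha(a,b)=\alpha_a+\dots+\alpha_{b-1}$. We call it \emph{imaginary} if $a\equiv b$, and \emph{real} otherwise. Real segments, up to translation by $e$, correspond bijectively to positive real roots.

A \emph{multisegment} is an array $m=(m_{ab})_{a<b}$ of nonnegative integers with $m_{a+e,b+e}=m_{ab}$, and with $m_{ab}=0$ for $b-a\gg0$. Summing over $0\le a<e$ and $b>a$, put
\[
\#m=\sum m_{ab},\qquad |m|=\sum(b-a)m_{ab},\qquad \operatorname{cont}m=\sum m_{ab}\,\alpha(a,b).
\]
We call $|m|$ the height. The \emph{ranks} $r_{ab}(m)=\sum_{x\le a,\,y\ge b}m_{xy}$ determine $m$, since
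\begin{equation}\label{rank}
m_{ab}=r_{ab}-r_{a-1,b}-r_{a,b+1}+r_{a-1,b+1}.
\end{equation}
The coefficient of $\alpha_p$ in $\operatorname{cont}m$ is $r_{p,p+1}(m)$. We say $m$ is \emph{aperiodic} if for every $d$ some $m_{a,a+d}$ vanishes, and write $\AP$ for the set of such $m$.

\subsection{The multisegment crystal}
We use the usual signature rule on words over $\Z$. At position $p$, keep only the letters $p$ and $p+1$, and repeatedly cancel a letter $p+1$ with a letter $p$ that immediately follows it. The lowering operator changes the rightmost surviving $p$ to $p+1$. The raising operator changes the leftmost surviving $p+1$ to $p$.

The \emph{row} $w_a$ of $m$ is the weakly increasing word with infinitely many letters $a$ and $m_{ab}$ letters $b$ for each $b>a$. The word of $m$ is $\cdots w_1w_0w_{-1}\cdots$. At position $p$ we ignore everything to the left of $w_p$. The operators $f_i,e_i$ apply the rule at all positions $p\equiv i$ at once. The starred operators are $f_i^*=\tau f_{-i}\tau$ and $e_i^*=\tau e_{-i}\tau$, where $\tau(a,b)=(1-b,1-a)$. With these operators $\AP$ is the bicrystal $\B$ \cite[Theorem 4.1]{LTV}, \cite[\S2]{AJL}, and we identify the two.

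Without periodicity, the same rules give $\B$ of finite type $A$ on arrays indexed by the segments in a finite interval $W$. We write $m|_W$ for the restriction of $m$ to segments with both ends in $W$.

\section{Affine Mirkovi\'c--Vilonen polytopes}\label{mv}

\subsection{Convex orders}
Let $\prec$ be a convex order on the positive real roots together with $\delta$. Order the segments by their roots, treating every multiple of $\delta$ as $\delta$ and breaking ties lexicographically. In this \emph{lifted order}, $(a,c)$ lies between $(a,b)$ and $(b,c)$ whenever $a<b<c$. So it restricts to a convex order of finite type on each finite interval.

Picture wires labelled by $\Z$. Initially $a$ is below $b$ for $a<b$, and the pairs cross once each, in the lifted order. For an initial part $t$ of the lifted order, the set of wires below $a$ at time $t$ is
\[
D_t(a)=\{k<a:(k,a)\notin t\}\cup\{k>a:(a,k)\in t\}.
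\]
Let $S_{ab}=D_t(a)$, where $t$ consists of the segments preceding $(a,b)$. This is the set of wires below the crossing of $a$ and $b$.

A \emph{runner} is a residue class in $\Z$. For a real segment $(a,b)$, call the runner of $a$ \emph{faster} than that of $b$ if $\alpha(a,b)\prec\delta$, and slower otherwise. This is a total order on runners, the \emph{coarse type} of $\prec$. List the runners as $R_0,\dots,R_{e-1}$ from slowest to fastest, and put $A_j=R_0\cup\dots\cup R_{j-1}$. Then
\begin{equation}\label{Sim}
S_{ab}=A_j\cup\{k\in R_j:a<k<b\}\qquad(a,b\in R_j).
\end{equation}
For $1\le j<e$ let $\beta_j=\alpha(a,b)$, where $a\in R_j$, $b\in R_{j-1}$ and $0<b-a<e$. Modulo $\delta$, these roots form a simple system of type $A_{e-1}$.

\subsection{Root partitions}
The polytope of $m\in\B$ has a root partition $\pi^\prec(m)$ for each $\prec$. It consists of multiplicities for the real roots and partitions $\mu^{(1)},\dots,\mu^{(e-1)}$, where $\mu^{(j)}$ belongs to the chamber coweight dual to $\beta_j$. We use the partitions of \cite{BKT}. They are the transposes of those in \cite{TW,MT,A+}; see \cite[Theorem C]{TW}.

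We write a root partition as a multisegment $\pi$. For real $(a,b)$, the entry $\pi_{ab}$ is the multiplicity of $\alpha(a,b)$. For $a\in R_j$, the entry $\pi_{a,a+ke}$ is the number of parts of $\mu^{(j)}$ equal to $k$. Any multisegment determines partitions $\mu^{(0)},\dots,\mu^{(e-1)}$ in this way, and the set $\Pi^\prec$ of root partitions consists of those with $\mu^{(0)}=\varnothing$.

Let $\Phi_j$ consist of $\delta$ and the real roots $\alpha(a,b)$ with $a,b\in R_{j-1}\cup R_j$. Call $\prec$ and $\prec'$ \emph{$j$-adjacent} if $\Phi_j$ is an interval for both, they order it oppositely, and they agree otherwise. Such pairs exist for every coarse type of $\prec$ and every $j$. Indeed, let $v:\Z\to\mathbb R$ be constant on runners and strictly increasing from runner to runner, except that it takes the same value on $R_{j-1}$ and $R_j$. Order the roots $\alpha(a,b)$ by $(v_b-v_a)/(b-a)$, and refine the ties as in \cite[\S1.2]{TW}.

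For a multisegment without real entries, let $T_j$ delete the first column of $\mu^{(j)}$, keep the other partitions, and give both $\beta_j$ and $\delta-\beta_j$ multiplicity equal to the number of parts of $\mu^{(j)}$. The partitions of the result are numbered according to $\prec'$. The map $T_j$ is injective.

We use the following known facts.
\begin{enumerate}
\item[(P0)] The map $\pi^\prec:\B\to\Pi^\prec$ is a content-preserving bijection. The value $\pi^\prec(m)$ depends only on the order of the roots of height at most $\max(e,|m|)$. If it has no real entries, it is the same for all orders of the same coarse type.
\item[(P1)] If $\alpha_i$ is minimal, its multiplicity is $\eps_i(m)$, and $f_i$ raises this entry by one and changes no other. The same holds for $\eps_i^*$ and $f_i^*$ if $\alpha_i$ is maximal.
\item[(P2)] The Saito reflection $\sigma_im=f_i^{\varphi_i^*(m)}(e_i^*)^{\eps_i^*(m)}m$ is a bijection from $\{\eps_i=0\}$ to $\{\eps_i^*=0\}$. Suppose $\alpha_i$ is minimal and $\eps_i(m)=0$. Let $\prec^i$ be the reflection of $\prec$ by $s_i$, with $\alpha_i$ made maximal. Then $\pi^{\prec^i}(\sigma_im)$ is obtained from $\pi^\prec(m)$ by applying $s_i$ to the real roots and keeping each $\mu^{(j)}$.
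\item[(P3)] If $\prec,\prec'$ are $j$-adjacent and $\pi^\prec(m)$ has no real entries, then $\pi^{\prec'}(m)=T_j\pi^\prec(m)$.
\end{enumerate}
For (P0)--(P2) see \cite{TW} and \cite[\S3, especially Theorem 3.12]{MT}. Fact (P3) is the condition on $2$-faces \cite[Theorem B]{TW} combined with the rank two rule of \cite{BDKT}; the latter is also the case of \cite[Theorem B]{A+} with no real roots.

Finally, an order is \emph{one-row} if every real root is finitely far from one end. Every convex order agrees with a one-row order on any given finite set of roots \cite[Lemma 2.8]{MT}.

\section{Kleshchev multipartitions}\label{kl}

In a partition $\lambda$ of charge $\kappa\in\Z$, the box in row $r$ and column $c$ has content $\kappa+r-c$. For $e=2$ this gives the residues of \cite{A+}. In general it differs from the customary convention by the diagram automorphism $i\mapsto-i$. The \emph{Maya diagram} of $\lambda$ is
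\[
B_\kappa(\lambda)=\{\kappa+1-c+\lambda'_c:c\ge1\},
\]
and $\kappa$ is its charge. We call its elements beads. Adding a box of content $p$ moves a bead from $p$ to $p+1$.

A \emph{multicharge} $\bk=(\kappa_1,\kappa_2,\dots)$ is a sequence of integers containing each residue infinitely often. For a multipartition $\bl=(\lambda^{(1)},\lambda^{(2)},\dots)$ put $B_{(t,k)}=B_{\kappa_t}(\lambda^{(t)})+ke$ for $k\in\Z$. Order the pairs $(t,k)$ so that larger $t$ comes first and, for equal $t$, larger $k$ comes first. The word of $\bl$ lists the $B_{(t,k)}$ in this order, each written decreasingly.

Applying the signature rule at all positions $p\equiv i$ gives the usual operators $f_i,e_i$ on multipartitions. The \emph{Kleshchev multipartitions} are those obtained from $\varnothing$ by the $f_i$. They form a crystal $\MPK^{\bk}\cong\B$ \cite{AM}, \cite[\S5]{A+}. In level one, the component of $\varnothing$ consists of the $e$-restricted partitions \cite{MM}.

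\subsection{A recognition theorem}
Suppose $\lambda^{(t)}=\varnothing$ for $t>\ell$. Put $n=|\bl|$ and $X=[1,\ell]\times\Z$, ordered as above. A \emph{chain of charge $z$} for $\bl$ is a family of partitions $(\rho_x)_{x\in X}$, taking finitely many values, such that
\begin{itemize}
\item $\rho_x\subseteq\rho_y$ for $x\le y$, and
\item for each $x$, one of the sets $B_z(\rho_x)$ and $B_x$ contains the other.
\end{itemize}
Write $z_x$ for the charge of $B_x$, and put
\[
\omega^z_x(q,p)=\begin{cases}
|B_x\cap(p,q]|&p\le q,\ z_x\le z,\\
0&p\le q,\ z_x>z,\\
-|B_x\cap(q,p]|&p>q,\ z_x\ge z,\\
q-p&p>q,\ z_x<z.
\end{cases}
\]

\begin{mainthm}\label{A}
The following are equivalent.
\begin{enumerate}
\item $\bl$ is Kleshchev.
\item Each $\lambda^{(t)}$ is $e$-restricted, and $\bl$ has a chain of charge $z$ for each $0\le z<e$.
\item Each $\lambda^{(t)}$ is $e$-restricted, and
\[
\sum_{j=1}^r\omega^z_{x_j}(p_{j-1},p_j)\le\frac{p_0-p_r}{2}
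\]
for all $0\le z<e$, all $x_1\le\dots\le x_r$ in $X$, and all $p_0,\dots,p_r\in[z-n,z+n]$ with $p_0,p_r\in\{z-n,z+n\}$.
\end{enumerate}
\end{mainthm}

\section{Crystal isomorphisms}\label{isos}

\subsection{Multisegments and Kleshchev multipartitions}
In this subsection, any change to a segment is also made to its translates by multiples of $e$. Let $\kappa\in\Z$.

\emph{Splitting.} Let $m$ have height $h$, and start with no beads. For $a=\kappa,\kappa-1,\dots,\kappa-2h$, place a bead at $a$ and then treat all beads simultaneously as follows. Let $c$ be a bead and $c^+$ the next bead to its right, or $\infty$ if there is none. If there is a segment $(a,b)$ with $c<b<c^+$, take the largest such $b$, move the bead to $b$, and replace one copy of $(a,b)$ by $(a,c)$. A pair $(a,a)$ is discarded.

The final beads, together with all integers below $\kappa-2h$, form a Maya diagram $B_\kappa(\lambda)$. Put $\operatorname{split}_\kappa(m)=(m',\lambda)$, where $m'$ is the remaining multisegment.

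\emph{Gluing.} Given $(m',\lambda)$, put $h=|m'|+|\lambda|$ and start with the beads $B_\kappa(\lambda)\cap[\kappa-2h,\infty)$. For $a=\kappa-2h,\dots,\kappa$, treat all beads simultaneously as follows. Suppose a bead $c$ has a next bead $c^-$ to its left. If there is a segment $(a,b)$ with $c^-<b<c$, take the smallest such $b$, move the bead to $b$, and replace one copy of $(a,b)$ by $(a,c)$. The leftmost bead $c$ is removed, and creates a segment $(a,c)$ if $c>a$. The final multisegment is $\operatorname{glue}_\kappa(m',\lambda)$.

Define $\mathcal W^{\bk}(m)=(\lambda^{(1)},\lambda^{(2)},\dots)$ by splitting $m$ with charge $\kappa_1$, splitting the remainder with charge $\kappa_2$, and so on. Define $\mathcal Z^{\bk}(\bl)$ by gluing $\lambda^{(\ell)},\dots,\lambda^{(1)}$ in turn to the empty multisegment, with charges $\kappa_\ell,\dots,\kappa_1$.

\begin{mainthm}\label{B}
The maps $\mathcal W^{\bk}:\AP\to\MPK^{\bk}$ and $\mathcal Z^{\bk}:\MPK^{\bk}\to\AP$ are mutually inverse crystal isomorphisms.
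\end{mainthm}

\subsection{From multisegments to root partitions}
A \emph{pattern} for a finite set $S=\{s_1<\dots<s_q\}\subset\Z$ is an array of integers $c_{d,k}$, for $0\le d<q$ and $1\le k\le q-d$, with
\[
c_{0,k}=s_k,\qquad c_{d-1,k}\le c_{d,k}<c_{d-1,k+1}.
\]
For $d\ge1$ we view $c_{d,k}$ as the segment $(c_{d,k},c_{d,k}+d)$, which lies in $[s_1,s_q]$. Put $F_m(\varnothing)=0$ and
\[
F_m(S)=\min_{\text{patterns}}\ \sum_{d\ge1}\sum_k m_{c_{d,k},\,c_{d,k}+d}.
\]
For $a,b\notin S$ write $\partial_{ab}F(S)=F(S\cup\{a,b\})-F(S\cup\{a\})-F(S\cup\{b\})+F(S)$.

\begin{mainthm}\label{C}
Let $m\in\AP$ have height $h$, and put $N=3e(h+1)$. For every convex order $\prec$, the root partition $\pi^\prec(m)$ is the array $\mathcal Y_\prec(m)$ with entries
\[
\mathcal Y_\prec(m)_{ab}=\partial_{ab}F_m\bigl(S_{ab}\cap[a-N,a+N]\bigr)\qquad(b-a\le h),
\]
and zero for $b-a>h$. This holds for imaginary as well as real segments.
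\end{mainthm}

\begin{example}
Take $e=3$, let $m$ consist of $(0,3)$ and its translates, and let $\bk=(1,0,\dots)$. In the first splitting the only move is at $a=0$, where the bead $1$ moves to $3$ and leaves the segment $(0,1)$. Hence $\mathcal W^{\bk}(m)=((1,1),(1),\varnothing,\dots)$.

Suppose $3\Z$ is the fastest runner. Then $S=S_{03}\cap[-N,N]$ consists of the non-multiples of $3$ in $[-N,N]$. One finds $F_m(S\cup\{0,3\})=1$ and $F_m(S)=F_m(S\cup\{0\})=F_m(S\cup\{3\})=0$. So $\mu^{(2)}=(1)$, which accounts for all of $\operatorname{cont}m=\delta$.
\end{example}

\subsection{From root partitions to multisegments}
Let $a<b$ lie in a finite interval $W=[u,v]$. Mark the wires in $[u+b-a-1,\,b-1]$, and run through the segments $(x,y)$ in $W$ in the lifted order.
\begin{itemize}
\item If $y$ is marked and $x$ is not, the mark moves to $x$.
\item If $x$ is marked and $y$ is not, either the mark moves to $y$ at no cost, or it stays on $x$ at cost $\pi_{xy}$.
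\item Otherwise nothing happens.
\end{itemize}
Let $C^W_{ab}(\pi)$ be the least total cost of ending with exactly the wires $[u,a]$ marked.

\begin{mainthm}\label{D}
Let $\pi\in\Pi^\prec$ have height $h$, and put $N'=8e(h+1)^3$. The aperiodic multisegment $\mathcal X_\prec(\pi)$ with root partition $\pi$ is given by \eqref{rank}, where
\[
r_{ab}=C_{ab}^{[a-N',\,a+N']}(\pi)\qquad(b-a\le h),
\]
and $r_{ab}=0$ for $b-a>h$.
\end{mainthm}

\subsection{Kleshchev multipartitions and affine MV polytopes}
A decorated polytope is determined by its root partitions, so Theorems \ref{B}--\ref{D} give our main conclusion.

\begin{maincor}\label{E}
For every $e\ge2$, multicharge $\bk$ and convex order $\prec$, the maps
\[
\mathcal Y_\prec\circ\mathcal Z^{\bk}:\MPK^{\bk}\to\Pi^\prec
\qquad\text{and}\qquad
\mathcal W^{\bk}\circ\mathcal X_\prec:\Pi^\prec\to\MPK^{\bk}
\]
are mutually inverse. They realize the crystal isomorphism between Kleshchev multipartitions and affine MV polytopes. The map $\mathcal Y_{\prec'}\circ\mathcal X_\prec$ computes any root partition of a polytope from any other, and $\mathcal W^{\bk'}\circ\mathcal Z^{\bk}$ changes the multicharge.
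\end{maincor}

The crystal $\B$ has no nontrivial automorphism. So for $e=2$ these are the bijections of \cite[Theorem B, Corollary I]{A+}, up to transposing the imaginary partition.

\section{Periodic Pl\"ucker functions}\label{pluck}

\subsection{Finite type}
Let $m$ be an array on a finite interval $W$, and write $F=F_m$. An interval $J$ has just one pattern, so $F(J)$ counts the segments of $m$ in $J$. In particular $m_{ab}=\partial_{ab}F([a+1,b-1])$. We quote two facts from \cite{BFZ,Ka,Sa}; the pattern formula is stated in our form in \cite[\S2.4]{NSS}.
\begin{enumerate}
\item[(F1)] All $\partial_{ab}F(S)$ are nonnegative. For $a<b<c$ outside $S$, abbreviating unions by juxtaposition,
\[
F(Sac)+F(Sb)=\min\{F(Sab)+F(Sc),\ F(Sbc)+F(Sa)\}.
\]
Conversely, an integer-valued function on the subsets of $W$ with these two properties has the same second differences as some $F_m$.
\item[(F2)] For each convex order on the segments in $W$, the numbers $\partial_{ab}F(S_{ab})$ form the Lusztig datum of $m$. Passing to the Lusztig datum is a bijection on arrays. It preserves each $r_{p,p+1}$, commutes with extension by zero to a larger interval, and satisfies the finite type versions of (P1) and (P2).
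\end{enumerate}

\begin{lemma}\label{cost}
If $\pi$ is the Lusztig datum of $m$ for a convex order on $W$, then $r_{ab}(m)=C^W_{ab}(\pi)$.
\end{lemma}

\begin{proof}
Take $W=[1,v]$. The order is a reduced word $(i_1,i_2,\dots)$ for the longest permutation. Consider the minor of $\prod_k(1+t_kE_{i_k,i_k+1})$ with rows $[b-a,b-1]$ and columns $[v-a+1,v]$. By Lindstr\"om's lemma it is a sum over families of disjoint paths. If we record which wires the paths occupy, these families are the histories of the marks. So $C^W_{ab}$ is the tropicalization of the minor.

A braid move preserves the matrix under a subtraction-free change of the $t_k$, whose tropicalization is the transition map for Lusztig data \cite{BFZ}. We may therefore use the lexicographic order, where $\pi=m$. There, wire $1$ must be marked after it has crossed $2,\dots,v$. So it holds or receives the first mark and keeps it, paying $m_{1y}$ for every $y\ge b$. The same applies in turn to wires $2,\dots,a$. The total is $r_{ab}(m)$.
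\end{proof}

\subsection{Infinite sets}
Now let $m$ be a periodic multisegment, not necessarily aperiodic. For finite $S\not\ni a$, put $g_a(S)=F_m(S\cup\{a\})-F_m(S)$. By (F1), $g_a$ is increasing in $S$.

It is also bounded. If $W\ni a$ is an interval, row $d$ of a pattern for $W\setminus\{a\}$ omits just one segment of length $d$ in $W$. Hence $g_a(W\setminus\{a\})\le\sum_d\max_cm_{c,c+d}\le\#m$.

For arbitrary $S\not\ni a$, define $g_a(S)$ as the maximum of $g_a$ on finite subsets of $S$, and put
\[
\nu_{ab}(S)=g_a(S\cup\{b\})-g_a(S),\qquad \nu^\prec(m)_{ab}=\nu_{ab}(S_{ab}).
\]
Thus $\nu_{ab}(S)=\partial_{ab}F_m(S')$ for all sufficiently large finite $S'\subseteq S$. Let $\nu^W$ be the Lusztig datum of $m|_W$ for the lifted order. By (F2), $\nu^W_{ab}=\nu^\prec(m)_{ab}$ once $W$ is large, for each fixed $(a,b)$. It follows that
\begin{equation}\label{fatou}
r_{p,p+1}(\nu^\prec(m))\le r_{p,p+1}(m)\qquad\text{for all }p.
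\end{equation}
In particular $\nu^\prec(m)$ is a multisegment of height at most $|m|$. We will show that it equals $\pi^\prec(m)$ when $m$ is aperiodic.

\begin{lemma}\label{local}
Let $\lhd$ be a total order on $\Z$ invariant under translation by $e$. Put $D(a)=\{k:k\lhd a\}$ and $M=e(|m|+1)$. Then $g_a(D(a))=g_a(D(a)\cap[a-M,a+M])$.
\end{lemma}

\begin{proof}
Let $W$ be an interval of $eK$ integers. Adding its elements in $\lhd$-increasing order gives
\[
\sum_{a\in W}g_a(D(a)\cap W)=F_m(W)\in[K\#m-|m|,\ K\#m].
\]
As $K$ grows, all but boundedly many terms equal $g_a(D(a))$. Hence $\sum_{0\le a<e}g_a(D(a))=\#m$, and so
\[
\sum_{a\in W}\bigl(g_a(D(a))-g_a(D(a)\cap W)\bigr)\le|m|.
\]
Take $K=|m|+1$. If the lemma failed for $a$, each of the $K$ translates of $a$ in $W$ would contribute at least $1$ to this sum.
\end{proof}

For a real segment $(a,b)$, both $S_{ab}$ and $S_{ab}\cup\{b\}$ have the form $D(a)$: order the wires just before, or just after, all translates of $(a,b)$ have crossed. Together with \eqref{Sim} and \eqref{fatou}, this shows that $\nu^\prec(m)$ depends only on the order of the roots of height at most $M$. So in comparing $\nu^\prec(m)$ with $\pi^\prec(m)$ we may assume that $\prec$ is one-row.

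\begin{lemma}\label{layer}
Adding one copy of every segment of length $d$ to $m$ adds a part $d$ to the partition $\mu^{(0)}$ of $\nu^\prec(m)$, and changes nothing else.
\end{lemma}

\begin{proof}
The value $F_m(S)$ increases by $\max(|S|-d,0)$. So $\nu_{ab}(S)$ increases by $1$ if $|S|=d-1$, and is otherwise unchanged. The set $S_{ab}$ is finite only when $a,b\in R_0$, and then $|S_{ab}|=(b-a)/e-1$.
\end{proof}

\subsection{Crystal operators}

\begin{lemma}\label{CS}
On $\AP$, the maps $\nu^\prec$ satisfy \textup{(P1)} and \textup{(P2)}, where the partitions include $\mu^{(0)}$.
\end{lemma}

\begin{proof}
First work on a finite interval. Call $(S,a,b)$ \emph{$p$-admissible} if $p\in S\cup\{a,b\}$ implies $p+1\in S$. In that case we can list the wires as $S$, then $a,b$, then the rest, with $p+1$ before $p$. So some convex order begins with $(p,p+1)$ and has $S_{ab}=S$. By (F2), $f_p$ preserves $\partial_{ab}F(S)$. Also, if $\eps_p(m)=0$ and $s_p$ exchanges $p$ and $p+1$, then
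\[
\partial_{s_pa,\,s_pb}F_{\sigma_pm}(s_pS)=\partial_{ab}F_m(S).
\]

Now let $m\in\AP$, and let $\alpha_i$ be minimal. For $p\equiv i$ we have $S_{p,p+1}=(-\infty,p)$, so $\nu^\prec(m)_{p,p+1}=\eps_i(m)$ by (F2).

Let $s$ exchange $p$ and $p+1$ for all $p\equiv i$. Suppose $\alpha(a,b)\ne\alpha_i$, and let $W$ be a large $s$-stable interval. Every such pair $(p,p+1)$ crosses before $(a,b)$. Hence $(S_{ab}\cap W,a,b)$ is $p$-admissible for all $p\equiv i$.

Choose finite intervals $W\subset W'\subset W''$, each much larger than the last. Apply the finite type operators to $m|_{W''}$ at all $p\equiv i$ in $W'$. These nodes are pairwise non-adjacent. So operators at different nodes, starred or not, commute and preserve each other's statistics. Since the signature rules involve only nearby segments, the products $\prod f_p$ and $\prod\sigma_p$ agree on $W$ with $f_i$ and $\sigma_i$. The first paragraph now shows that $f_i$ preserves $\nu_{ab}(S_{ab})$, and that $\sigma_i$ carries it to $\nu_{sa,sb}(sS_{ab})$.

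Finally, $sS_{ab}$ is the set attached to $(sa,sb)$ by $\prec^i$, and the runners of $\prec^i$ are $sR_0,\dots,sR_{e-1}$. The statement about a maximal $\alpha_i$ is proved in the same way with starred operators.
\end{proof}

For a one-row order, (P1) and (P2) compute the real entries from either end, up to and including the first nonzero one. Consequently, for $m\in\AP$ and any $\prec$,
\begin{equation}\label{noreal}
\nu^\prec(m)\text{ has no real entries}\iff\pi^\prec(m)\text{ has no real entries}.
\end{equation}

\subsection{Imaginary faces}

\begin{lemma}\label{trap}
Let $m$ be any multisegment, and let $\prec,\prec'$ be $j$-adjacent. If $\nu^\prec(m)$ has no real entries, then $\nu^{\prec'}(m)=T_j\nu^\prec(m)$.
\end{lemma}

\begin{proof}
\emph{The case $e=2$.} By translation, assume that the even runner is faster for $\prec$. For a partition $\mu$, let $m_\mu\in\AP$ consist of the segments $(0,2\mu_r)$ and their translates.

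Let $S=\{s_1<\dots<s_q\}$ consist of an interval $[s_x,s_y]$ with ends of equal parity, continued on both sides in steps of two. Let $v$ be the number of even integers in $[s_x,s_y]$. We claim that
\begin{equation}\label{Fmu}
F_{m_\mu}(S)=\sum_r\max(v-\mu_r,0).
\end{equation}
Every pattern contains all segments inside $[s_x,s_y]$, which gives the lower bound. For the upper bound let $\eta=0$ if $s_x$ is odd and $\eta=1$ if it is even. For $d\ge1$ put
\[
c_{d,k}=\begin{cases}s_k+\eta&k<x,\\ s_k&k\ge x,\ k+d\le y,\\ s_{k+d}-d-\eta&k\ge x,\ k+d>y.\end{cases}
\]
This is a pattern. For even $d$ its entries in the first and third cases are odd, so they cost nothing. This proves \eqref{Fmu}.

Apply \eqref{Fmu} to the sets \eqref{Sim} for the faster runner. If $S$ contains $k$ points of that runner, then $v=k$ for $\prec$ and $v=k+1$ for $\prec'$. Taking second differences, $\mu^{(1)}$ is $\mu$ for $\prec$, and is $\mu$ without its first column for $\prec'$. For $\prec'$ the root $\alpha_1$ is minimal and $\alpha_0$ is maximal. Their multiplicities are $\eps_1(m_\mu)$ and $\eps_0^*(m_\mu)$, and both equal the number of parts of $\mu$. For each order these entries exhaust the content $|\mu|\delta$. By \eqref{fatou} all other entries vanish, so the lemma holds for $m_\mu$.

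By \eqref{noreal} and (P0), the number of $m\in\AP$ of content $k\delta$ for which $\nu^\prec(m)$ has no real entries is the number of partitions of $k$. So the $m_\mu$ are the only aperiodic multisegments satisfying the hypothesis. Lemma \ref{layer} reduces all others to these.

\emph{General $e$.} Put $A=A_{j-1}$ and $B=R_{j-1}\cup R_j$. Identify $B$ with $\Z$ in increasing order, so that translation by $e$ becomes translation by $2$. For finite $I\subset B$, let $H(I)$ be the value of $F_m(A'\cup I)-F_m(A')$ for large finite $A'\subseteq A$.

The function $H$ inherits the two properties in (F1). So it has the same second differences as $F_{m'}$, where
\[
m'_{xy}=\nu_{xy}\bigl(A\cup(B\cap[x+1,y-1])\bigr).
\]
The array $m'$ is $2$-periodic, and $\sum_ym'_{xy}\le\#m$. Hence it is a multisegment for $e=2$. Passing to limits, $\nu_{xy}(S)$ for $m'$ equals $\nu_{xy}(A\cup S)$ for $m$, for every $S\subseteq B\setminus\{x,y\}$.

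Since $\Phi_j$ is an interval for both orders, $S_{xy}\setminus B=A$ for $x,y\in B$. So the entries of $\nu^\prec(m)$ and $\nu^{\prec'}(m)$ with both ends in $B$ are those of $m'$ for the two convex orders of type $A_1^{(1)}$. The case $e=2$ applies to them. Every other segment has the same set $S_{xy}$ for $\prec$ and $\prec'$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Identifying the root partition}\label{proofC}

\begin{proposition}\label{ident}
We have $\nu^\prec(m)=\pi^\prec(m)$ for all $m\in\AP$ and all $\prec$. Moreover, $\nu^\prec$ is a content-preserving bijection on the set of all multisegments.
\end{proposition}

\begin{proof}
We use induction on $|m|$, the case $m=\varnothing$ being clear.

Suppose first that $\pi^\prec(m)$ has a nonzero real entry. We may assume that $\prec$ is one-row. Say such an entry occurs before $\delta$; the other case is symmetric. Let $\beta$ be the first root with nonzero multiplicity. Apply Saito reflections until $\beta$ has become the minimal root $\alpha_i$, apply $e_i$, and undo the reflections. By (P1) and (P2) this is possible, and it produces $m^-$ with $|m^-|<|m|$. The root partition $\pi^\prec(m)$ is $\pi^\prec(m^-)$ with one more copy of $\beta$. By Lemma \ref{CS} the same relation holds for $\nu^\prec$. So $\nu^\prec(m)=\pi^\prec(m)$ by induction.

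Now suppose $\pi^\prec(m)$ has no real entries, and choose $j$ with $\mu^{(j)}\neq\varnothing$. By (P0), \eqref{noreal} and \eqref{Sim}, neither $\pi^\prec(m)$ nor $\nu^\prec(m)$ changes if we replace $\prec$ by an order of the same coarse type. So we may assume that $\prec$ is $j$-adjacent to some $\prec'$. By (P3), $\pi^{\prec'}(m)$ has a nonzero real entry. Lemma \ref{trap} and the first case give
\[
T_j\nu^\prec(m)=\nu^{\prec'}(m)=\pi^{\prec'}(m)=T_j\pi^\prec(m).
\]
Since $T_j$ is injective, the induction is complete. The last assertion follows from (P0) and Lemma \ref{layer}.
\end{proof}

It remains to bound the part of $S_{ab}$ that matters.

\begin{proposition}\label{window}
Let $m$ be any multisegment of height $h$, and put $N=3e(h+1)$. For every $a$ and every initial part $t$ of the lifted order,
\[
g_a(D_t(a))=g_a(D_t(a)\cap[a-N,a+N]).
\]
\end{proposition}

\begin{proof}
Put $M=e(h+1)$, $W=[a-N,a+N]$ and $\nu=\nu^\prec(m)$. Suppose $t$ contains all imaginary segments or none. At most one translate of a given real segment involves $a$. So $D_t(a)$ comes from a translation-invariant order, and Lemma \ref{local} applies.

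Otherwise $D_t(a)=A_j\cup I$, where $a\in R_j$ and $I$ is a run of consecutive points of $R_j$ immediately on one side of $a$. Let $\lhd$ list the runners from slowest to fastest, each increasingly or each decreasingly. If $|I|>h$, then for one of these two orders $D_t(a)$ lies between $D(a)\cap[a-M,a+M]$ and $D(a)$. Again Lemma \ref{local} applies.

If $|I|\le h$, choose $p$ with $I\cup\{a\}\subseteq(p,p+M]$. For each $k$ put
\[
J'_k=R_k\cap(p-M,p],\qquad J_k=R_k\cap(p,p+M],
\]
and for finite $J\subset R_k$ put $H^W_k(J)=F_m((A_k\cap W)\cup J)-F_m(A_k\cap W)$. Let $H_k$ be the limit of this function as the interval grows to $\Z$. Then $H^W_k\le H_k$. By \eqref{Sim} and telescoping,
\[
\sum_{x\in J'_k,\,y\in J_k}\nu^W_{xy}=H_k^W(J'_k\cup J_k)-H_k^W(J'_k)-H_k^W(J_k),
\]
and the same holds for $\nu$ and $H_k$.

Add the points of $J_k$ to $J'_k$ in increasing order. Lemma \ref{local} applies to each increment, so $H^W_k(J'_k\cup J_k)-H^W_k(J'_k)=H_k(J'_k\cup J_k)-H_k(J'_k)$. It also gives $\nu^W_{xy}=\nu_{xy}$ for real segments with $x\le p<y$ and $y-x\le h$. Since $\nu$ vanishes on longer segments, we obtain
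\[
r_{p,p+1}(\nu^W)\ \ge\ r_{p,p+1}(\nu)+\sum_k\bigl(H_k(J_k)-H^W_k(J_k)\bigr).
\]
Both ranks equal $r_{p,p+1}(m)$, by (F2) and Proposition \ref{ident}. Hence $H^W_j(J_j)=H_j(J_j)$.

Now build $J_j$ by adding first $I$, then $a$, then the remaining points. Each increment of $H_j^W$ is at most the corresponding increment of $H_j$, so they are all equal. The increment at $a$ gives $g_a((A_j\cap W)\cup I)=g_a(A_j\cup I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Both $S_{ab}$ and $S_{ab}\cup\{b\}$ have the form $D_t(a)$. Apply Propositions \ref{ident} and \ref{window}.
\end{proof}

\subsection{The inverse formula}
For an array $\pi$ put
\[
\phi_a(t;\pi)=\sum_{(a,k)\in t}\pi_{ak}-\sum_{(k,a)\in t}\pi_{ka}.
\]
For an array on a finite interval $W$ with Lusztig datum $\nu^W$, following wire $a$ through its crossings gives
\begin{equation}\label{flow}
g_a(D_t(a)\cap W)-g_a((-\infty,a)\cap W)=\phi_a(t;\nu^W).
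\end{equation}
For a periodic multisegment $m$, Proposition \ref{window} shows that $\nu^W$ and $\nu^\prec(m)$ agree on all segments in $W$ with an end at $a$, provided $W\supseteq[a-N,a+N]$. For such $W$ the right side of \eqref{flow} is $\phi_a(t;\nu^\prec(m))$.

\begin{proof}[Proof of Theorem \ref{D}]
Let $m\in\AP$ have root partition $\pi$. For a finite interval $W$, let $m^W$ be the array on $W$ with Lusztig datum $\pi|_W$. By Lemma \ref{cost} its ranks are $r^W_{ab}=C^W_{ab}(\pi)$.

Costs are monotone in the datum, and extension by zero does not change $m^W$. So $r^W_{ab}$ increases with $W$. For $W'$ much larger than $W$, the Lusztig datum of $m|_{W'}$ agrees with $\pi$ on $W$. Hence
\begin{equation}\label{upper}
r^W_{ab}\le r_{ab}(m).
\end{equation}
In particular the segments of $m^W$ have length at most $h$.

For $L\ge h$, let $\rho(L)$ be the list of the ranks $r_{a,a+d}^{[a-L,a+L]}$ with $0\le a<e$ and $1\le d\le h$. It increases with $L$, and by \eqref{upper} its sum is at most $h^2$. Put $\Lambda=8e(h+1)$. Then $\rho(L)=\rho(L+\Lambda)$ for some $L\le h+h^2\Lambda\le N'$.

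Take $W=[-L-\Lambda/2,\,L+\Lambda/2]$. For $|a|\le\Lambda/2$ we have $[a-L,a+L]\subseteq W\subseteq[a-L-\Lambda,a+L+\Lambda]$. So in this range $r^W_{a,a+d}$ is periodic in $a$ and is given by $\rho(L)$. By \eqref{rank}, $m^W$ agrees on segments starting in $(-\Lambda/2,\Lambda/2]$ with a periodic multisegment $m'$ whose ranks are $\rho(L)$. By (F2), $m'$ has the same content as $\pi$. By \eqref{upper} and monotonicity, it suffices to prove $m'=m$. By Proposition \ref{ident}, it suffices to prove that $\pi'=\nu^\prec(m')$ equals $\pi$.

Let $0\le a<e$ and $V=[a-N,a+N]$, where $N=3e(h+1)$. Then $m'|_V=m^W|_V$. Compare \eqref{flow} for $m'$ on $V$ with \eqref{flow} for $m^W$ on $W$. The subtracted terms agree, because both count the segments ending at $a$. The first terms compare by monotonicity of $g_a$. Hence
\begin{equation}\label{phi}
\phi_a(t;\pi')\le\phi_a(t;\pi)\qquad\text{for all }t.
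\end{equation}
If $t$ is invariant under translation by $e$, each side sums to zero over $0\le a<e$, so equality holds. Taking $t$ just before and just after the translates of a real segment, we see that $\pi'$ and $\pi$ have the same real entries.

Equality also holds for the set $t_0$ of segments with root before $\delta$. For $k\ge0$, let $t$ consist of the segments preceding $(a,a+(k+1)e)$. Then
\[
\phi_a(t;\pi)-\phi_a(t_0;\pi)=-\sum_{l>k}\pi_{a,a+le},
\]
and likewise for $\pi'$. So \eqref{phi} gives $\sum_{l>k}\pi'_{a,a+le}\ge\sum_{l>k}\pi_{a,a+le}$. Summed over $k$ and $a$, the two sides are equal, because $|\pi'|=|\pi|$ and the real entries agree. Hence each inequality is an equality, and $\pi'=\pi$.
\end{proof}

\subsection{Splitting and gluing}

\begin{proof}[Proof of Theorem \ref{B}]
Consider $\operatorname{split}_\kappa(m)=(m',\lambda)$ with $|m|=h$. Each move lowers the height by the distance travelled. A bead other than the first can move only after the bead to its right has moved. So only the first $h$ beads ever move, and a move at step $a$ needs a segment $(a,b)$ with $b>\kappa-h$. Thus continuing the algorithm below $a=\kappa-2h$ would change nothing.

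\emph{One step.} At step $a$, let the beads be $a=c_1<\dots<c_k$ before moving and $c'_1<\dots<c'_k$ afterwards. Let $w$ and $w'$ be row $a$ before and after. By construction, $c_{j+1}$ is the smallest number exceeding $c'_j$ among $c'_{j+1}$ and the letters of $w'$. Hence the gluing step undoes the splitting step, and $\operatorname{glue}_\kappa\circ\operatorname{split}_\kappa$ is the identity.

Truncate the letters $a$ in $w$ and $w'$ to $q$ and $q-1$ copies, with $q$ large. Row-insert $c'_k,\dots,c'_1$ into $w'$. The letter $c'_k$ is appended, each later $c'_j$ bumps $c_{j+1}$, and the first row becomes $w$. So we have a Knuth equivalence
\begin{equation}\label{knuth}
c_k\cdots c_2\cdot w\ \sim\ w'\cdot c'_k\cdots c'_1.
\end{equation}
A Knuth class contains at most one word consisting of a weakly increasing word followed by $k$ strictly decreasing letters. Crystal operators preserve this form and commute with Knuth equivalence \cite[Chapter 5]{Lo}.

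\emph{Compatibility with the operators.} Let $\Gamma$ be the decreasing word of beads after step $a$. Give this state the word obtained from that of the current multisegment by inserting $\Gamma+le$ immediately after $w_{a+le}$, for every $l\in\Z$. As before, at position $p$ we ignore everything to the left of $w_p$.

Step $a$ replaces each translate of the left side of \eqref{knuth} by the same translate of the right side. If $a+le>p$, both sides are ignored. If $a+le<p$, both are read in full. If $a+le=p$, the ignored beads contain no letter $p$ and at most one letter $p+1$. That letter would cancel against the initial letters of $w_p$, so reading it makes no difference. By \eqref{knuth} and the uniqueness just stated, each step commutes with $f_i$ and $e_i$.

Initially the word is that of $m$. Now let $a\ll0$ and fix $p$. A translate of $\Gamma$ that is read and precedes a relevant row contains both $p$ and $p+1$, so it cancels itself. The later translates come after all relevant rows. Therefore the reduced signature is that of the word of $m'$ followed by the word of $\lambda$.

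Iterating, we find that splitting with $\kappa_1,\dots,\kappa_\ell$ commutes with $f_i$. Here $f_i$ acts on the output through the word of the remainder followed by the words of $\lambda^{(\ell)},\dots,\lambda^{(1)}$.

Suppose $m$ splits into $\bl$ with empty remainder. Enlarge $\ell$ to include an empty component of charge $\equiv i$ above all nonempty components. Its addable box survives, so $f_i$ acts on $\bl$ and not on the remainder. Thus $f_im$ splits into $f_i\bl$ with empty remainder. By induction from $\varnothing$, the map $\mathcal W^{\bk}$ sends $\AP$ onto $\MPK^{\bk}$, preserves content and commutes with every $f_i$. It has left inverse $\mathcal Z^{\bk}$, which proves the theorem.
\end{proof}

\subsection{Recognizing Kleshchev multipartitions}

\begin{proof}[Proof of Theorem \ref{A}]
We first show that having a chain of charge $z$ is preserved by $e_i$ and $f_i$, as long as we stay in level $\ell$. Let $(\rho_x)$ be a chain, and put $K_x=B_z(\rho_x)$. Fix $p\equiv i$. Give a Maya diagram the sign $+$ if it contains $p$ but not $p+1$, and the sign $-$ if it contains $p+1$ but not $p$. If $K_x$ and $B_x$ both have signs, nesting forces them to agree. Otherwise, switching the sign of either does not affect nesting.

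For a box $u$ of content $p$, let $X_u$ be the set of $x$ for which $u$ is addable or removable in $\rho_x$. The $X_u$ are disjoint intervals of $X$, and their union is the set of $x$ for which $K_x$ has a sign. Along $X_u$ the signs of the $K_x$ read $+\cdots+-\cdots-$. Hence so do those of the $B_x$.

A crystal operator neither creates nor destroys a consecutive pair $-+$ in the sequence of signs of the $B_x$. So their new signs along $X_u$ still have this form. We can therefore remove $u$ from $\rho_x$ on an initial part of $X_u$, and include it on the rest, so that the signs agree again. Do this for all boxes of residue $i$. No two of them are adjacent, so the result is a chain for the new multipartition. Each $\rho_x$ has gained only addable boxes.

(1)$\Rightarrow$(2). The components are $e$-restricted by \cite{MM} and the signature rule. The empty multipartition has the chain $\rho_x=\varnothing$. So $\bl$ has chains of every charge, and these can be taken inside the staircase $(n,n-1,\dots,1)$.

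(2)$\Rightarrow$(1). By translation there are chains of every charge $z\in\Z$. The operators $e_i$ preserve (2), so we may assume that they all kill $\bl$. We must show $\bl=\varnothing$. Otherwise let $t$ be minimal with $\lambda^{(t)}\ne\varnothing$. This partition is $e$-restricted, so its own signature has a surviving removable box, of some residue $i$. In $\bl$ that box must cancel against an empty component $s<t$ with $\kappa_s\equiv i$.

Take a chain of charge $z=\kappa_s$. Nested Maya diagrams of equal charge coincide, so $\rho_{(s,0)}=\varnothing$. Hence $\rho_{(t,k)}=\varnothing$ for all $k$, and every $B_{(t,k)}$ is nested with $(-\infty,z]$. But one of them contains $z+1$ and not $z$, a contradiction.

It remains to treat (3). Consider Maya diagrams $K_x$ of charge $z$ that agree with $(-\infty,z]$ outside $(z-n,z+n]$, and put $H_x(p)=|K_x\cap(p,\infty)|$. Outside that interval the required nesting is automatic, since $|\bl|=n$. So such chains correspond exactly to families of integer functions $H_x$ on $[z-n,z+n]$ satisfying
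\begin{equation}\label{diff}
H_x(z-n)=n,\quad H_x(z+n)=0,\quad H_x\le H_y\ \ (x\le y),\quad H_x(p)\ge H_x(q)+\omega_x^z(q,p).
\end{equation}
If (1) holds, the chains inside the staircase are of this kind, and adding up the inequalities \eqref{diff} gives (3).

Conversely, assume (3). Let $H_x(p)$ be the maximum of
\[
\frac{z+n-p_0}{2}+\sum_{j=1}^r\omega^z_{x_j}(p_{j-1},p_j)
\]
over all $x_1\le\dots\le x_r\le x$ and $p_0,\dots,p_r\in[z-n,z+n]$ with $p_0=z\pm n$ and $p_r=p$. Extending a sequence by one step to $z+n$ and applying (3) shows that this maximum is finite. The two inequalities in \eqref{diff} hold by construction. The two boundary values follow from (3) and the sequences with $r=0$. This gives (2).
\end{proof}

\section{Representations of KLR algebras}\label{klr}

The simple graded modules over the KLR algebras of type $A^{(1)}_{e-1}$, taken up to grading shift, form the crystal $\B$ \cite{LV}. For $\bl\in\MPK^{\bk}$, let $D^{\bk}(\bl)$ be the head of the Specht module, twisted by $i\mapsto-i$ to match our residues. For $\pi\in\Pi^\prec$, let $L_\prec(\pi)$ be the head of the $\prec$-decreasing product of the semicuspidal modules indexed by $\pi$. We label the imaginary ones as in \cite{TW}, after transposing the partitions. Write $\approx$ for isomorphism up to grading shift.

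\begin{maincor}\label{F}
For every $e\ge2$, all multicharges $\bk,\bk'$ and all convex orders $\prec,\prec'$,
\begin{gather*}
D^{\bk}(\bl)\approx L_\prec(\mathcal Y_\prec\mathcal Z^{\bk}\bl)\approx D^{\bk'}(\mathcal W^{\bk'}\mathcal Z^{\bk}\bl),\\
L_\prec(\pi)\approx D^{\bk}(\mathcal W^{\bk}\mathcal X_\prec\pi)\approx L_{\prec'}(\mathcal Y_{\prec'}\mathcal X_\prec\pi).
\end{gather*}
\end{maincor}

\begin{proof}
By the branching rule \cite[Theorem 4.12]{BK}, $D^{\bk}(\bl)$ corresponds to the element $\bl$ of $\B$. By \cite{TW}, $L_\prec(\pi)$ corresponds to the element whose polytope has root partition $\pi$. Apply Corollary \ref{E}.
\end{proof}

\end{document}
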